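\documentclass[11pt]{amsart}
\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}

\renewcommand{\phi}{\varphi}
\newcommand{\eps}{\varepsilon}
\newcommand{\imp}{\rightarrow}
\newcommand{\eq}{\leftrightarrow}
\newcommand{\et}{\wedge}
\newcommand{\M}{\hat{K}}
\newcommand{\lang}{\mathcal{L}}
\newcommand{\I}[1]{[\![#1]\!]}
\newcommand{\APAL}{\ensuremath{\mathit{APAL}}}
\newcommand{\BAPAL}{\ensuremath{\mathit{BAPAL}}}
\newcommand{\ax}{\mathsf{bapal}}
\newcommand{\ABox}{\ensuremath{\mathbf{A}\Box}}
\newcommand{\RBox}{\ensuremath{\mathbf{R}\Box}}
\newcommand{\case}[1]{\par\smallskip\noindent\textbf{Case #1.}\ }

\begin{document}

\title{A direct completeness proof for quantified Boolean announcements}
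\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Boolean arbitrary public announcement logic, \BAPAL, adds to public
announcement logic a construct $\Box\phi$, which says that no truthful
announcement of a Boolean formula leaves $\phi$ false. Van Ditmarsch and French
showed that this logic has a sound and complete finitary axiomatization. Their
proof passes through Boolean closures of models, an infinitary proof system, and
a translation of necessity forms. We give a short, self-contained proof that
needs none of these. Soundness follows from a substitution lemma. For
completeness we grow a tree of formulas, and we apply the quantifier rule at a
node by making that node the root. We also correct a detail in one of their two
finitary systems: its quantifier rule has a leading announcement, and unless
that announcement is optional, $\Box\top$ is not derivable.
\end{abstract}

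\maketitle

\section{Introduction}

In public announcement logic~\cite{plaza}, the formula $[\psi]\phi$ says that if
$\psi$ is true, then $\phi$ holds once all states falsifying $\psi$ have been
removed. Arbitrary public announcement logic (\APAL)~\cite{knowable} adds a
quantifier $\Box$ over announcements of epistemic formulas. In Boolean arbitrary
public announcement logic (\BAPAL), due to van Ditmarsch and French~\cite{vDF},
the quantifier ranges over Boolean formulas only. For a survey of such logics,
see~\cite{survey}. We are concerned with the main result of~\cite{vDF}.
\begin{quote}
\emph{\BAPAL{} has a \textbf{sound and complete finitary axiomatization}, in
which $\Box$ is introduced by announcing a fresh atom.}
\end{quote}

The proof in~\cite{vDF}, the only one we know of, has three parts. Soundness is
obtained from five lemmas on the Boolean closure of a model, which has a new
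atom for every Boolean. Next, an infinitary system $\ax^\omega$ is shown
complete by adapting the proof for \APAL{} by Balbiani and van
Ditmarsch~\cite{simple}. That proof uses theories closed under an infinitary
rule in all contexts of a certain shape (necessity forms), and a truth lemma
with thirteen cases, by induction on a specially weighted size of formulas.
Finally, infinitary derivations are converted into those of a finitary system
$\ax^1$, and these, by a translation of necessity forms with thirteen clauses,
into those of a second finitary system $\ax$. We replace all of this by four
lemmas.
\begin{itemize}
\item A substitution of Booleans for atoms amounts to a change of valuation,
provided that every atom is in its range (Lemma~\ref{lem.subst}). This gives
soundness.
\item A finite tree of formulas can be described by a single formula from any of
its nodes, and the consistency of the description does not depend on the node
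(Lemma~\ref{lem.root}).
\item We can therefore grow such a tree into a model, applying the finitary rule
at whichever node needs a witness for a quantifier (Lemma~\ref{lem.model}).
Every stage is finite, so there is always a fresh atom.
\item The truth lemma (Lemma~\ref{lem.truth}) is stated for the restriction to
the states whose labels \emph{contain} the announced formula. It then needs no
induction hypothesis for that formula, and has one case for each construct of
the language.
\end{itemize}

One point in the statement needs care. The rule of $\ax$ infers
$\psi\imp[\alpha]\Box\phi$ from $\psi\imp[\alpha][p]\phi$, for fresh $p$. We
allow the announcement $[\alpha]$ to be absent, and write $\ax^\eps$ for the
system read in this way.
\begin{quote}
\emph{If $[\alpha]$ must be present, then $\ax$ \textbf{does not derive} the
validity $\Box\top$.}
\end{quote}
So the completeness theorem for $\ax$ is false on the literal reading
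(Proposition~\ref{prop.literal}). We prove it for $\ax^\eps$, and for $\ax^1$
and $\ax^\omega$ exactly as they are given in~\cite{vDF}. For the literal $\ax$
we show that $\phi$ is valid iff $[\top]\phi$ is derivable.

Our tools have precedents. Shifting unused atoms to make room for a witness goes
back to~\cite{knowable}, although the finitary rule proposed there for \APAL{}
turned out to be unsound (see~\cite{vDF,memory}). Baltag, \"Ozg\"un and Vargas
Sandoval~\cite{memory} justify such a rule for \APAL{} with memory by
reinterpreting the fresh atom while keeping the range of the quantifier fixed.
Step-by-step model constructions and fresh-atom rules are familiar from tense
logic, as is the use of converse modalities to apply such a rule at
depth~\cite{gabbay,venema,BdRV}. Lemma~\ref{lem.root} is a form of the display
property of nested sequents~\cite{kashima,GPT}, and the principle behind it also
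underlies the translation of necessity forms in~\cite{knowable,vDF}. A truth
lemma relative to announcements appears in~\cite{knowable}, but with restriction
by truth instead of membership, which caused the gap described
in~\cite{simple}. Wang and Cao~\cite{wangcao} prove completeness of public
announcement logic without reducing formulas, and show that innocent-looking
principles may be underivable from its reduction axioms. Our contribution is the
direct proof assembled from these ideas, together with the correction.

Section~\ref{sec.logic} recalls the logic. Section~\ref{sec.sem} proves the
substitution lemma, and Section~\ref{sec.ax} proves soundness and completeness.

\section{Boolean arbitrary public announcement logic}\label{sec.logic}

The logic is that of~\cite{vDF}. Fix a countable set $A$ of \emph{agents} and a
countably infinite set $P$ of \emph{atoms}.

\subsection{Syntax}

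\begin{defi}[Language]
With $p\in P$ and $a\in A$, the language $\lang$ is given by
\[ \phi ::= p \mid \neg\phi \mid (\phi\et\phi) \mid K_a\phi \mid [\phi]\phi
\mid \Box\phi . \]
A \emph{Boolean} is a formula built from atoms with $\neg$ and $\et$. The letter
$\beta$ always denotes a Boolean.
\end{defi}

We use the usual abbreviations, including $\M_a\phi$ for $\neg K_a\neg\phi$ and
$\top$ for a fixed Boolean tautology. \emph{Induction on formulas} means
induction first on the nesting depth of $\Box$ and then on length. The induction
hypothesis is thus available for proper subformulas and, in the case of
$\Box\psi$, for every $[\beta]\psi$. This is the order along which the semantics
is defined.

\subsection{Structures}

\begin{defi}[Model]
A \emph{model} $M=(S,\sim,V)$ has a non-empty set $S$ of states, an equivalence
relation $\sim_a$ on $S$ for each agent $a$, and a set $V(p)\subseteq S$ for each
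atom $p$. For non-empty $X\subseteq S$, the model $M|X$ has states $X$, with the
relations and the valuation restricted to $X$.
\end{defi}

\subsection{Semantics}

\begin{defi}[Semantics]
For a model $M=(S,\sim,V)$ and $s\in S$, writing $\I{\phi}_M$ for
$\{t\in S\mid M_t\models\phi\}$:
\[ \begin{array}{lcl}
M_s\models p & \text{iff} & s\in V(p)\\
M_s\models \neg\phi & \text{iff} & M_s\not\models\phi\\
M_s\models \phi\et\psi & \text{iff} & M_s\models\phi \text{ and } M_s\models\psi\\
M_s\models K_a\phi & \text{iff} & M_t\models\phi \text{ for all } t\sim_a s\\
M_s\models [\phi]\psi & \text{iff} & M_s\models\phi \text{ implies }
   (M|\I{\phi}_M)_s\models\psi\\
M_s\models \Box\phi & \text{iff} & M_s\models[\beta]\phi
   \text{ for all Booleans } \beta .
\end{array} \]
A formula is \emph{valid} if it is true in every state of every model.
\end{defi}

\section{Semantic results}\label{sec.sem}

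A \emph{substitution} $\sigma$ assigns a Boolean to every atom. The formula
$\sigma(\phi)$ results from replacing each atom $p$ in $\phi$ by $\sigma(p)$,
also inside announcements. The model $M^\sigma$ has the states and relations of
$M$, and the valuation $p\mapsto\I{\sigma(p)}_M$.

\begin{lem}\label{lem.subst}
If every atom is in the range of $\sigma$, then $M^\sigma_s\models\phi$ iff
$M_s\models\sigma(\phi)$.
\end{lem}
\begin{proof}
We use induction on $\phi$, for all $M$ and $s$ at once. The cases of atoms,
$\neg$, $\et$ and $K_a$ are immediate.

\case{$[\psi]\chi$} By induction, $\I{\psi}_{M^\sigma}$ and
$\I{\sigma(\psi)}_M$ are the same set $X$. If $s\notin X$, both sides hold.
Otherwise, note that $M^\sigma|X=(M|X)^\sigma$, because restricting a model does
not change the value of a Boolean in a remaining state. Now apply the induction
hypothesis for $\chi$ to $M|X$.

\case{$\Box\psi$} By induction, $M^\sigma_s\models\Box\psi$ iff
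$M_s\models[\sigma(\beta)]\sigma(\psi)$ for all $\beta$. As every atom is in the
range of $\sigma$, the formulas $\sigma(\beta)$ are exactly the Booleans. So the
latter says that $M_s\models\Box\sigma(\psi)$.
\end{proof}

\begin{cor}\label{cor.subst}
If $\phi$ is valid, then so is the result $\phi[\beta/p]$ of replacing $p$ by
$\beta$ in $\phi$.
\end{cor}
\begin{proof}
Let $\sigma$ send $p$ to $\beta$, fix the other atoms of $\phi$, and map the
infinitely many remaining atoms onto $P$. Then $\sigma(\phi)=\phi[\beta/p]$, and
Lemma~\ref{lem.subst} applies.
\end{proof}

\section{Axiomatization}\label{sec.ax}

To treat an optional announcement without case distinctions, let $\alpha$ range
over formulas and a \emph{blank} $\eps$. The expression $[\eps]\phi$ denotes
$\phi$ itself, and $\eps$ in the position of a formula denotes $\top$. We put
$\alpha\cdot\phi=\alpha\et[\alpha]\phi$ if $\alpha$ is a formula, and
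$\eps\cdot\phi=\phi$.

\begin{defi}[Axiomatization $\ax^\eps$]
The axioms are
\[ \begin{array}{ll@{\qquad}ll}
\mathbf{P} & \text{instances of tautologies} &
\mathbf{AP} & [\alpha]p\eq(\alpha\imp p)\\
\mathbf{K} & K_a(\phi\imp\psi)\imp(K_a\phi\imp K_a\psi) &
\mathbf{AN} & [\alpha]\neg\phi\eq(\alpha\imp\neg[\alpha]\phi)\\
\mathbf{T} & K_a\phi\imp\phi &
\mathbf{AC} & [\alpha](\phi\et\psi)\eq([\alpha]\phi\et[\alpha]\psi)\\
\mathbf{4} & K_a\phi\imp K_aK_a\phi &
\mathbf{AK} & [\alpha]K_a\phi\eq(\alpha\imp K_a[\alpha]\phi)\\
\mathbf{5} & \neg K_a\phi\imp K_a\neg K_a\phi &
\mathbf{AA} & [\alpha][\phi]\psi\eq[\alpha\cdot\phi]\psi\\
\ABox & \Box\phi\imp[\beta]\phi
\end{array} \]
and the rules are
\[ \begin{array}{ll}
\mathbf{MP} & \text{from } \phi \text{ and } \phi\imp\psi \text{ infer } \psi\\
\mathbf{NecK} & \text{from } \phi \text{ infer } K_a\phi\\
\mathbf{NecA} & \text{from } \phi \text{ infer } [\alpha]\phi\\
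\RBox & \text{from } \psi\imp[\alpha][p]\phi \text{ infer }
  \psi\imp[\alpha]\Box\phi, \text{ if $p$ does not occur in the conclusion.}
\end{array} \]
We write $\vdash\phi$ if $\phi$ is derivable.
\end{defi}

Requiring $\alpha$ to be a formula gives the system $\ax$ of~\cite{vDF}. The
blank matters only in \RBox: for $\alpha=\eps$ the axioms in the right column
are instances of tautologies, and $\mathbf{NecA}$ does nothing.

\subsection{Soundness}

\begin{thm}\label{thm.sound}
$\ax^\eps$ is sound.
\end{thm}
\begin{proof}
Apart from \ABox{} and \RBox, the axioms and rules are the usual ones for
knowledge and announcements, and they follow directly from the semantic clauses.
Axiom \ABox{} follows from the clause for $\Box$. If the premiss of \RBox{} is
valid, then by Corollary~\ref{cor.subst} and the freshness of $p$, so is
$\psi\imp[\alpha][\beta]\phi$ for every $\beta$. Hence
$\psi\imp[\alpha]\Box\phi$ is valid.
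\end{proof}

\subsection{Completeness}\label{sec.compl}

A formula is \emph{consistent} if its negation is not derivable. A set of
formulas is \emph{maximal consistent} if all finite conjunctions of its members
are consistent and it contains $\phi$ or $\neg\phi$ for every $\phi$. By
propositional logic, such a set contains all derivable formulas, and membership
in it commutes with the Boolean connectives. By $\mathbf{K}$ and
$\mathbf{NecK}$, the operators $K_a$ and $\M_a$ preserve derivable implications.
We use these facts without mention.

\begin{defi}[Diagram]
A \emph{diagram} $T$ is a finite undirected tree in which each edge is labelled
with an agent and each node $s$ with a non-empty finite set $\lambda(s)$ of
formulas. Its \emph{description from $s$} is defined recursively by
\[ \delta(T,s)\;=\;\bigwedge\lambda(s)\;\et\;\M_{a_1}\delta(T_1,t_1)\et\dots\et
\M_{a_n}\delta(T_n,t_n), \]
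where $t_1,\dots,t_n$ are the neighbours of $s$ (possibly none), $a_i$ labels
the edge between $s$ and $t_i$, and $T_i$ is the component of $t_i$ after
deleting $s$.
\end{defi}

Up to derivable equivalence, the order of the conjuncts is irrelevant.

\begin{lem}\label{lem.root}
If $\delta(T,s)$ is consistent for some node $s$, then it is consistent for
every node $s$.
\end{lem}
\begin{proof}
It suffices to pass from $s$ to a neighbour $t$, say along an $a$-edge. Delete
that edge, and let $\phi$ and $\psi$ be the descriptions of the two parts from
$s$ and from $t$. Then $\delta(T,s)$ is derivably equivalent to
$\phi\et\M_a\psi$, and $\delta(T,t)$ to $\psi\et\M_a\phi$. If the latter is
inconsistent, then $\vdash\psi\imp K_a\neg\phi$, and so
$\vdash\M_a\psi\imp\M_aK_a\neg\phi$. By $\mathbf{5}$ and $\mathbf{T}$ we have
$\vdash\M_aK_a\neg\phi\imp\neg\phi$. So $\phi\et\M_a\psi$ is inconsistent too.
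\end{proof}

We call such a diagram \emph{consistent}. When we change a diagram at a node, we
may thus check consistency from that node.

\begin{lem}\label{lem.model}
Let $\theta$ be consistent. There are a model $M=(S,\sim,V)$ and maximal
consistent sets $\Gamma_s$ for $s\in S$, one of which contains $\theta$, such
that for all $s$, $p$, $a$, $\alpha$ and $\psi$:
\begin{itemize}
\item \textup{\textbf{atoms}:} $p\in\Gamma_s$ iff $s\in V(p)$;
\item \textup{\textbf{knowledge}:} $K_a\psi\in\Gamma_s$ iff $\psi\in\Gamma_t$
for all $t\sim_a s$;
\item \textup{\textbf{witness}:} if $[\alpha]\Box\psi\notin\Gamma_s$, then
$[\alpha][\beta]\psi\notin\Gamma_s$ for some Boolean $\beta$.
\end{itemize}
\end{lem}
\begin{proof}
We build an increasing sequence of consistent diagrams whose nodes are natural
numbers, starting from a single node labelled $\{\theta\}$. Go through a list of
$\mathbb{N}\times\lang$ in which every pair occurs infinitely often. At the pair
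$(s,\phi)$, do nothing if $s$ is not yet a node. If it is, add $\phi$ to
$\lambda(s)$, provided the diagram stays consistent. Failing that, add
$\neg\phi$. The description $\delta$ from $s$ is then consistent by
propositional logic, and has $\neg\phi$ as a conjunct. In two cases we follow
the addition of $\neg\phi$ by a further step.
\begin{itemize}
\item If $\phi=K_a\psi$, attach to $s$, by an $a$-edge, a new node labelled
$\{\neg\psi\}$. The description from $s$ becomes $\delta\et\M_a\neg\psi$, which
is derivably equivalent to $\delta$.
\item If $\phi=[\alpha]\Box\psi$, take an atom $p$ not occurring in $\delta$ and
add $\neg[\alpha][p]\psi$ to $\lambda(s)$. If the result were inconsistent, then
$\vdash\delta\imp[\alpha][p]\psi$. Rule \RBox{} would give
$\vdash\delta\imp\phi$, contradicting the consistency of $\delta$.
\end{itemize}

Let $S$ be the set of all nodes created, and let $\Gamma_s$ be the union of the
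successive labels of $s$. Every finite subset of $\Gamma_s$ lies in a label of a
consistent diagram, and every pair $(s,\phi)$ is treated after $s$ is created.
So $\Gamma_s$ is maximal consistent, and the second step above ensures
\textbf{witness}. Define $V$ by \textbf{atoms}, and let $s\sim_a t$ iff
$\Gamma_s$ and $\Gamma_t$ contain the same formulas of the form $K_a\chi$. This
is an equivalence relation.

It remains to check \textbf{knowledge}. If $K_a\psi\in\Gamma_s$ and
$t\sim_a s$, then $K_a\psi\in\Gamma_t$, so $\psi\in\Gamma_t$ by $\mathbf{T}$. If
$K_a\psi\notin\Gamma_s$, the first step above gave $s$ an $a$-neighbour $t$ with
$\psi\notin\Gamma_t$. Moreover $s\sim_a t$. For otherwise, at some stage one end
of this edge has a formula $K_a\chi$ in its label and the other end has
$\neg K_a\chi$. The description from the first end then derivably implies
$K_a\chi\et\M_a\neg K_a\chi$, which is inconsistent by $\mathbf{4}$.
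\end{proof}

Fix $M$ and the sets $\Gamma_s$ as in Lemma~\ref{lem.model}. Put
$S_\alpha=\{s\in S\mid\alpha\in\Gamma_s\}$, so that $S_\eps=S_\top=S$. For
$s\in S_\alpha$, abbreviate $(M|S_\alpha)_s\models\phi$ to
$s\models_\alpha\phi$.

\begin{lem}[Truth]\label{lem.truth}
For all $\phi$, $\alpha$ and $s\in S$:
\[ [\alpha]\phi\in\Gamma_s \quad\text{iff}\quad
(s\in S_\alpha \text{ implies } s\models_\alpha\phi). \]
\end{lem}
\begin{proof}
We use induction on $\phi$, for all $\alpha$ and $s$ at once.

\case{$p$} By $\mathbf{AP}$, the left side says that $s\in S_\alpha$ implies
$p\in\Gamma_s$. Now use \textbf{atoms}.

\case{$\neg\psi$} By $\mathbf{AN}$, the left side says that $s\in S_\alpha$
implies $[\alpha]\psi\notin\Gamma_s$. For $s\in S_\alpha$, the consequent is by
induction equivalent to $s\not\models_\alpha\psi$.

\case{$\psi\et\chi$} Use $\mathbf{AC}$ and the induction hypotheses for $\psi$
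and $\chi$.

\case{$K_a\psi$} By $\mathbf{AK}$ and \textbf{knowledge}, the left side says
that if $s\in S_\alpha$, then $[\alpha]\psi\in\Gamma_t$ for all $t\sim_a s$. By
induction, the consequent says that $t\models_\alpha\psi$ for all
$t\in S_\alpha$ with $t\sim_a s$, that is, $s\models_\alpha K_a\psi$.

\case{$[\psi]\chi$} The induction hypothesis for $\psi$ gives
\[ S_{\alpha\cdot\psi}=\{t\in S_\alpha\mid[\alpha]\psi\in\Gamma_t\}
=\{t\in S_\alpha\mid t\models_\alpha\psi\}. \]
So the right side says that $s\in S_{\alpha\cdot\psi}$ implies
$s\models_{\alpha\cdot\psi}\chi$. By the induction hypothesis for $\chi$ this is
equivalent to $[\alpha\cdot\psi]\chi\in\Gamma_s$, and by $\mathbf{AA}$ to the
left side.

\case{$\Box\psi$} If the right side holds, then by induction
$[\alpha][\beta]\psi\in\Gamma_s$ for all $\beta$, and \textbf{witness} gives the
left side. Conversely, let $[\alpha]\Box\psi\in\Gamma_s$ and $s\in S_\alpha$,
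and take any $\beta$. By \ABox{} and $\mathbf{NecA}$, the set $\Gamma_s$
contains $[\alpha]\neg(\Box\psi\et\neg[\beta]\psi)$. As it also contains
$\alpha$, by $\mathbf{AN}$ and $\mathbf{AC}$ it cannot contain both
$[\alpha]\Box\psi$ and $[\alpha]\neg[\beta]\psi$. So it omits the latter, and by
$\mathbf{AN}$ it contains $[\alpha][\beta]\psi$. By induction,
$s\models_\alpha[\beta]\psi$. As $\beta$ was arbitrary,
$s\models_\alpha\Box\psi$.
\end{proof}

\begin{thm}\label{thm.complete}
$\ax^\eps$ is complete.
\end{thm}
\begin{proof}
If $\phi$ is not derivable, Lemma~\ref{lem.model} for $\theta=\neg\phi$ gives
$M$ and $s$ with $\phi\notin\Gamma_s$. By Lemma~\ref{lem.truth} with
$\alpha=\eps$, we have $M_s\not\models\phi$.
\end{proof}

\subsection{Other versions of the quantifier rule}

The proof of the main result is finished. We now relate it to the three systems
of~\cite{vDF}. The \emph{necessity forms} are given by
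$\xi::=\sharp\mid(\phi\imp\xi)\mid K_a\xi\mid[\phi]\xi$, and $\xi(\phi)$ results
from putting $\phi$ in place of $\sharp$. The systems $\ax^1$ and $\ax^\omega$
are $\ax$ with \RBox{} replaced by, respectively,
\[ \begin{array}{ll}
\RBox^1 & \text{from } \xi([p]\phi) \text{ infer } \xi(\Box\phi),
  \text{ if $p$ does not occur in the conclusion;}\\
\RBox^\omega & \text{from } \xi([\beta]\phi) \text{ for all Booleans } \beta
  \text{ infer } \xi(\Box\phi).
\end{array} \]

\begin{cor}\label{cor.variants}
$\ax^1$ and $\ax^\omega$ are sound and complete.
\end{cor}
\begin{proof}
We have $M_s\models\xi(\Box\phi)$ iff $M_s\models\xi([\beta]\phi)$ for all
$\beta$. This is by induction on $\xi$, as each of the three ways to extend a
necessity form commutes with `for all $\beta$'. So $\RBox^\omega$ preserves
validity, and by Corollary~\ref{cor.subst} so does $\RBox^1$.

Every instance of \RBox, blank or not, is an instance of $\RBox^1$, so $\ax^1$
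is complete. For $\ax^\omega$, read Section~\ref{sec.compl} with $\vdash$
denoting derivability in that system. Rule \RBox{} was used once, in
Lemma~\ref{lem.model}, to show that $\delta\et\neg[\alpha][p]\psi$ is
consistent. Rule $\RBox^\omega$ shows instead that
$\delta\et\neg[\alpha][\beta]\psi$ is consistent for some $\beta$, and we use
this $\beta$ in place of $p$.
\end{proof}

\begin{cor}\label{cor.literal}
$\ax$ is sound, and $\phi$ is valid iff $\ax$ derives $[\top]\phi$. Hence $\ax$
with the additional axiom $[\top]\phi\imp\phi$ is sound and complete.
\end{cor}
\begin{proof}
The system $\ax$ is part of $\ax^\eps$, and $[\top]\phi\eq\phi$ is valid. It
remains to derive $[\top]\phi$ for valid $\phi$. Lemmas~\ref{lem.root},
\ref{lem.model} and~\ref{lem.truth} hold for $\ax$, with the same proofs, if
$\alpha$ ranges over formulas only. If $[\top]\phi$ is not derivable, take
$\theta=\neg[\top]\phi$ and $\alpha=\top$ to obtain $M_s\not\models\phi$.
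\end{proof}

The announcement $[\top]$ in this corollary cannot be dropped.

\begin{prop}\label{prop.literal}
The valid formula $\Box\top$ is not derivable in $\ax$.
\end{prop}
\begin{proof}
Let $f:\lang\to\lang$ fix the atoms, commute with $\neg$, $\et$ and $K_a$, and
satisfy
\[ f([\phi]\psi)=[f(\phi)]\psi, \qquad f(\Box\phi)=\Box\phi\et\neg\Box\phi . \]
Note that $\psi$ is left unchanged in the first clause, and that $f(\phi)$ has
the same atoms as $\phi$. We show by induction on derivations that $f$ preserves
derivability in $\ax$.

An instance of \ABox{} is sent to an instance of a tautology. An instance of any
other axiom is sent to an instance of the same axiom; for the five announcement
axioms, the only change is that $\alpha$ becomes $f(\alpha)$. Applications of
$\mathbf{MP}$, $\mathbf{NecK}$ and \RBox{} are sent to applications of the same
rule. For \RBox, the new premiss is $f(\psi)\imp[f(\alpha)][p]\phi$ and the new
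conclusion is $f(\psi)\imp[f(\alpha)]\Box\phi$. If $[\alpha]\phi$ is obtained
from $\phi$ by $\mathbf{NecA}$, then so is $[f(\alpha)]\phi$.

If $\Box\top$ were derivable, then so would be $\Box\top\et\neg\Box\top$,
contrary to soundness.
\end{proof}

The step affected in~\cite{vDF} is the conversion of $\ax^1$ derivations into
$\ax$ derivations. For the necessity form $\sharp$ it passes from
$\top\imp[\top]\Box\phi$ to $\Box\phi$, and so tacitly uses the additional axiom
of Corollary~\ref{cor.literal}.

\section{Conclusions and further research}

We proved soundness and completeness of a finitary axiomatization of \BAPAL{} by
working in the finitary system itself, over a fixed set of atoms, and with no
order on formulas other than the one that defines their meaning. The restriction
to Booleans is essential in Lemma~\ref{lem.subst}: an epistemic formula may
change its value when a model is restricted, so the soundness argument does not
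carry over to \APAL. The symmetry of the epistemic relations is what allows the
change of root in Lemma~\ref{lem.root}. We have not investigated whether
\RBox{} suffices for classes of models without symmetry.

\end{document}
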